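# The subsonic limit of the stochastic Zakharov system needs no damping: energy-space convergence and the exact rate in dimensions one to three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov system on $\mathbb R^d$, $d\le3$, with additive noise in the wave equation converges to the cubic Schrödinger equation with multiplicative noise. The damping coefficient $b$ may tend to zero at any speed, or be zero. For energy-space data, the convergence holds in probability in $C([0,T];H^1)$ as long as the limit exists. For smoother data the error has exact order $\sqrt{\eta\log(1/\eta)}$, where $\eta=\varepsilon+b$ and $1/\varepsilon$ is the sound speed.

## 1. Introduction

Let $W$ be a cylindrical Wiener process on $L^2(\mathbb R^d;\mathbb R)$, and let $(e_k)$ be an orthonormal basis of this space. For $\varepsilon>0$ and $b\ge0$ consider

$$
i\partial_tu=-\Delta u+nu,\qquad 
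\varepsilon^2d(\partial_tn)+b\,\partial_tn\,dt=\Delta(n+|u|^2)\,dt+\phi\,dW, \tag{1}
$$

with $(u,n,\partial_tn)(0)=(u_0,n_0,n_1)$. Here $n$ and the functions $\phi e_k$ are real. Put $B=(-\Delta)^{-1}\phi W$ and $\psi_k=(-\Delta)^{-1}\phi e_k$. The formal limit as $\varepsilon,b\to0$ is

$$
i\,du=\Big(-\Delta u-|u|^2u-\frac i2\sum_k\psi_k^2\,u\Big)dt+u\,dB,\qquad u(0)=u_0. \tag{2}
$$

### Previous results

Barrué, de Bouard and Debussche [1] proved the following. Let $d=1$ and $b=\alpha\varepsilon$ with $\alpha>0$ fixed. Let $u_0\in H^3$, $n_0\in H^2\cap\dot H^{-1}$, $n_1\in H^1\cap\dot H^{-1}$ and $\phi\in\mathcal L_2(L^2;H^3\cap\dot H^{-4})$, where $\mathcal L_2$ denotes Hilbert–Schmidt operators. Then the Schrödinger component of (1) converges to the solution of (2) in probability in $C([0,T];H^s_{\rm loc})$ for $s<1$.

Their theorem gives no rate. They leave the case $b=0$ open, and they expect the limit to be ill defined for $b=\alpha\varepsilon^\gamma$ with $\gamma>1$. To my knowledge this is the best result on the stochastic limit, and it is the one quoted in the recent paper [3]. The works [2, 3] treat higher dimensions at fixed sound speed.

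Without noise, convergence was proved by Schochet and Weinstein [4], and in the energy space by Masmoudi and Nakanishi [5]. The optimal deterministic rates, $\varepsilon$ or $\varepsilon^2$, are due to Ozawa and Tsutsumi [6]. Jia, Shen and Wu [7] recently obtained them for Sobolev data in dimension three.

### New results

Throughout, $d\in\{1,2,3\}$ and

$$\eta=\varepsilon+b,\qquad \lambda=\sqrt{\eta\log(1/\eta)}.$$

Limits are taken as $\eta\to0$, with no relation imposed between $\varepsilon>0$ and $b\ge0$. We assume

$$
\begin{gathered}(u_0,n_0,n_1)\in H^1\times L^2\times\dot H^{-1},\\ \phi\in\mathcal L_2(L^2;H^\sigma\cap\dot H^{-\kappa})\quad\text{for some }\sigma>\max(1,d/2),\ \kappa>2-d/2.\end{gathered} \tag{H}
$$

Let $Z$ solve the wave equation in (1) without the term $\Delta|u|^2$, with zero data. Let $N^\varepsilon$ solve the same linear equation with data $(n_0+|u_0|^2,0)$. Solutions of (1) are understood in the class

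$$u\in C_tH^1\cap L^{8/d}_{t,\rm loc}B^1_{4,2},\qquad n-Z\in C_tL^2,\qquad \partial_t(n-Z)\in C_t\dot H^{-1},$$

which contains the solutions of [1].

We show below that (1) has a unique maximal solution $(u^\varepsilon,n^\varepsilon)$, with lifespan $\tau^\varepsilon$, and that (2) has a unique maximal $H^1$ solution $u$, with lifespan $\tau$. The dependence on $b$ is suppressed. Fix $T>0$. On $\{\tau>T\}$ set

$$
\mathrm{Err}=\sup_{t\le T}\Big(\|u^\varepsilon-u\|_{H^1}+\big\|n^\varepsilon+|u|^2-N^\varepsilon\big\|_{L^2}\Big),
$$

with $\mathrm{Err}=\infty$ if $\tau^\varepsilon\le T$.

**Theorem A (convergence).** *Assume (H). For every $\delta>0$,*

$$\lim_{\eta\to0}\mathbb P(\tau>T,\ \mathrm{Err}>\delta)=0.$$

*Moreover $\tau=\infty$ almost surely if $d=1$, or if $d=2$ and $\|u_0\|_{L^2}<\|Q\|_{L^2}$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.*

**Theorem B (exact rate).** *Assume in addition that $u_0\in H^3$, $n_0\in H^2$ and $\phi\in\mathcal L_2(L^2;H^3\cap\dot H^{-5/2})$. If $d=1$, assume also $n_0\in L^1+\dot H^{-1/2}$. Then*

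$$\lim_{K\to\infty}\limsup_{\eta\to0}\mathbb P(\tau>T,\ \mathrm{Err}>K\lambda)=0.$$

*If $u_0\psi_k\not\equiv0$ for some $k$, there is a constant $c_0>0$ such that*

$$\lim_{\eta\to0}\mathbb P\Big(\tau\wedge\tau^\varepsilon>T,\ \sup_{t\le T}\|u^\varepsilon-u\|_{L^2}\le c_0\lambda\Big)=0.$$

Theorem A settles the undamped case. It also shows, contrary to the expectation in [1], that weak damping gives the same limit. It covers dimensions two and three, requires less of the data and the noise, and replaces $H^s_{\rm loc}$, $s<1$, by $H^1(\mathbb R^d)$. The hypotheses of Theorem B are also weaker than those of [1].

### Method

We remove $Z$ by the gauge $\exp(i\int_0^tZ)$, a version of the rescaling transform of [8]. Two observations then drive the proof.

First, $\int_0^tZ-B$ tends to zero in $L^\infty$, because acoustic waves leave every bounded region quickly. Without damping it does not tend to zero in $L^2$. This step uses the whole space.

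Second, the gauge produces a term in the energy balance that the energy does not control. It cancels exactly when we add a weighted acoustic momentum to the energy (Proposition 3). Weighted momenta also appear in Merle's virial identities [9].

Together these reduce the theorems to a deterministic stability result. There we upgrade weak convergence by means of the energy, an idea taken from [5], and we obtain the rate by a relative energy argument.

## 2. Notation and the gauge transform

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^d)$ norm, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and $a=b/\varepsilon$. In mixed norms the time variable comes first. Repeated coordinate indices are summed.

Let $f=\sum_{j\ge0}f_j$ be the inhomogeneous Littlewood–Paley decomposition, and write $\mathcal B^s_r=B^s_{r,2}$. We use the standard Strichartz estimates, including the endpoint $L^2L^6$ for $d=3$ [10]. Let $P=P_\delta$ be convolution with an even, nonnegative, smooth mollifier supported in $|x|\le\delta$.

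For real vector fields define

$$\|A\|_{\mathcal A}=\|A\|_{W^{1,\infty}}+\sup_{\|f\|_{H^1}\le1}\|f\,\nabla\operatorname{div}A\|_2 .$$

Both $W^{2,\infty}$ and $H^3$ embed in $\mathcal A$. Put

$$L_Av=2A\cdot\nabla v+(\operatorname{div}A)v-i|A|^2v .$$

This operator is skew-symmetric, and $e^{iY}\,i\Delta(e^{-iY}v)=i\Delta v+L_{\nabla Y}v$. Define

$$X_A(v)=i\Delta v+i|v|^2v+L_Av,\qquad E(v)=\|\nabla v\|_2^2-\tfrac12\|v\|_4^4,\qquad J(v)=2\operatorname{Im}(\bar v\nabla v),$$

$$K_A(v)=\int 4\,\partial_kA_l\operatorname{Re}(\partial_k\bar v\,\partial_lv)+\nabla\operatorname{div}A\cdot\nabla|v|^2-\nabla|A|^2\cdot J(v),$$

$$G_A(v)=K_A(v)-\int(\operatorname{div}A)|v|^4 .$$

The quadratic form $K_A$ and the quartic part of $G_A$ are bounded on $H^1$, with locally Lipschitz dependence on $A\in\mathcal A$. For $f\in H^3$, integration by parts gives

$$2\langle-\Delta f,L_Af\rangle=K_A(f),\qquad E'(f)X_A(f)=G_A(f). \tag{3}$$

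Multiplication by $\operatorname{div}A-i|A|^2$ is bounded on $H^1$. Friedrichs' commutator lemma, applied to $f$ and $\nabla f$, therefore gives for $f\in H^1$

$$\|[P,L_A]f\|_{H^1}\le C_A\|f\|_{H^1},\qquad [P,L_A]f\to0\ \text{ in }H^1\text{ as }\delta\to0. \tag{4}$$

Let $\mathcal H$ be the Hilbert space of real functions $\psi$ with $\hat\psi=|\xi|^{-2}\hat f$ and $f\in H^\sigma\cap\dot H^{-\kappa}$, equipped with the norm of $f$. Then

$$\|(1+|\xi|^2)\hat\psi\|_1+\|\nabla\psi\|_{\mathcal A}\le C\|\psi\|_{\mathcal H}. \tag{5}$$

The first term is bounded by Cauchy–Schwarz. For the second, note that $\nabla\Delta\psi=-\nabla f\in H^{\sigma-1}\subset L^p$ for some $p>\max(2,d)$.

Thus $B$ is a Wiener process in $\mathcal H$, and $\nabla B$ is continuous in $\mathcal A$. By Itô's product formula, as in [8], an adapted process $u$ solves (2) if and only if $v=e^{iB}u$ solves, path by path,

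$$\partial_tv=X_A(v) \tag{6}$$

with $A=\nabla B$ and $v(0)=u_0$.

## 3. The limit equation

The $H^1$ theory of (2) goes back to [11]. We need the following pathwise version.

**Proposition 1.** *Let $A\in C([0,\infty);\mathcal A)$ and $v(0)\in H^1$.*

*(a) Solutions of (6) in $L^\infty(0,T;H^1)$ are unique. They are continuous in $H^1$, conserve the $L^2$ norm, and satisfy*

$$E(v(t))=E(v(0))+\int_0^tG_A(v). \tag{7}$$

*(b) There is a maximal solution, whose $H^1$ norm is unbounded if its lifespan is finite. It is global in the two cases listed in Theorem A.*

*(c) If $v(0)\in H^3$ and $\nabla A\in C_tH^3$, then $v\in L^\infty H^3$ on compact subintervals of its lifespan.*

**Proof.** *A space-time bound.* This bound and the uniqueness argument follow Burq, Gérard and Tzvetkov [12]; see [13] for a stochastic version.

Suppose $v\in L^\infty H^1$ and $F=(i\partial_t+\Delta)v\in L^\infty L^2$. This holds for (6), since $H^1\subset L^6$. Split $[0,T]$ into $2^j$ equal intervals $I$. For each $s\in I$, the Strichartz estimate gives

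$$\|v_j\|_{L^2(I;L^6)}^2\le C_T\big(\|v_j(s)\|_2^2+|I|\,\|F_j\|^2_{L^2(I;L^2)}\big).$$

Average over $s\in I$, sum over $I$, multiply by $2^j$, and sum over $j$. With $\beta(t)=\|v(t)\|_{\mathcal B^{1/2}_6}$ we obtain

$$\|\beta\|_{L^2(0,T)}\le C_T\big(\|v\|_{L^2H^1}+\|F\|_{L^2L^2}\big). \tag{8}$$

Bernstein's inequality and Cauchy–Schwarz in $j$ give

$$\|v\|_p\le C\sqrt p\,\beta\quad(6\le p<\infty),\qquad \|v\|_\infty^2\le C\big(1+\beta^2\log(e+\|v\|_{H^3})\big). \tag{9}$$

*Uniqueness.* Let $w$ be the difference of two solutions $v^1,v^2$, let $y=\|w\|_2^2$, and let $\beta$ be the sum of their Besov norms. For $p\ge3$, use (9) and interpolate $\|w\|_{2p'}$ between $L^2$ and $L^6$:

$$y'\le C\int(|v^1|^2+|v^2|^2)|w|^2\le Cp\,\beta^2\,y^{1-3/(2p)} .$$

If $y(t_0)=0$, then $y(t)\le(C\int_{t_0}^t\beta^2)^{2p/3}$. Letting $p\to\infty$ shows that $y=0$ on a right neighbourhood of $t_0$. Hence $y\equiv0$.

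*Energy.* Mass is conserved because $v\in L^\infty H^1\cap W^{1,\infty}H^{-1}$. For (7) we use a commutator estimate in the style of [14]. We have

$$\partial_tPv=X_A(Pv)+[P,L_A]v+ir_\delta,\qquad r_\delta=P(|v|^2v)-|Pv|^2Pv .$$

Expand the cubic about $Pv(x)$ inside the convolution. The linear term has mean zero, so

$$\|r_\delta\|_2\le C\|v\|_6\sup_{|y|\le2\delta}\|v(\cdot+y)-v\|_6^2\le C\delta\beta^2 .$$

The gradient $E'(Pv)=-2(\Delta Pv+|Pv|^2Pv)$ is bounded in $H^{-1}$. Also $\delta\|E'(Pv)\|_2$ is bounded and tends to zero at each time. So (3), (4), (8) and dominated convergence give (7). Since $v$ is weakly continuous in $H^1$ and continuous in $L^2\cap L^4$, identity (7) implies continuity in $H^1$.

*Existence.* Let $\Pi_N$ be the sharp Fourier cutoff to $|\xi|\le N$. The equation $\partial_tv=\Pi_NX_A(v)$ in $\Pi_NL^2$, with datum $\Pi_Nv(0)$, conserves mass and is globally solvable. It satisfies

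$$\tfrac d{dt}E(v)=K_A(v)-2\langle|v|^2v,\Pi_NL_Av\rangle .$$

While $\|v\|_{H^1}\le M$, both this expression and $\|\partial_tv\|_{H^{-1}}$ are bounded by a constant $C_M$. Interpolation and $H^{3/4}\subset L^4$ give $\|v(t)-\Pi_Nv(0)\|_4\le C_Mt^{1/8}$. Hence

$$\|v(t)\|_{H^1}^2\le\|v(0)\|_{H^1}^2+C_M(t+t^{1/8}).$$

The approximations are therefore bounded in $H^1$ for a time depending only on $\|v(0)\|_{H^1}$ and a local bound for $\|A\|_{\mathcal A}$. By the Arzelà–Ascoli and Rellich theorems and uniqueness, they converge weakly to a solution. Iteration gives the maximal solution and the blow-up alternative.

For $d\le2$, the Gagliardo–Nirenberg inequality and mass conservation give $|G_A(v)|\le C(1+\|\nabla v\|_2^2)$. In the two cases of Theorem A we also have $E(v)\ge c\|\nabla v\|_2^2-C$. For $d=2$ this uses Weinstein's inequality $\|v\|_4^4\le2\|Q\|_2^{-2}\|v\|_2^2\|\nabla v\|_2^2$ [15]. Gronwall's lemma gives global existence.

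*Regularity.* Under the assumptions of (c), Leibniz' rule and one integration by parts give $|\langle v,L_Av\rangle_{H^3}|\le C\|v\|_{H^3}^2$. So the approximations satisfy

$$\tfrac d{dt}\|v\|_{H^3}^2\le C(1+\|v\|_\infty^2)\|v\|_{H^3}^2 .$$

They also satisfy (8) uniformly in $N$. By (9), $\frac d{dt}\log\log(e+\|v\|_{H^3}^2)\le C(1+\beta^2)$, as in the Brezis–Gallouët argument. This bounds them in $H^3$ on each local existence interval. ∎

The construction is measurable in $A$, and the solution up to time $t$ depends only on $A|_{[0,t]}$. Thus $u=e^{-iB}v$ is adapted and $\tau$ is a stopping time.

## 4. The Zakharov system at fixed parameters

Let $V\in C([0,\infty);W^{1,\infty})$ be real. Consider

$$i\partial_tu+\Delta u=(m+V)u, \tag{10}$$

$$\varepsilon\partial_tm+\operatorname{div}U=0,\qquad \varepsilon\partial_tU+aU+\nabla(m+|u|^2)=0, \tag{11}$$

where $U$ is a curl-free field. For $V=Z$ this is (1), with $m=n-Z$ and $U=\varepsilon\nabla(-\Delta)^{-1}\partial_tm$. The required continuity of $Z$ is checked in Section 6.

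**Proposition 2.** *For data $(u,m,U)(0)\in H^1\times L^2\times L^2$, system (10)–(11) has a unique maximal solution with $u\in CH^1\cap L^{8/d}_{\rm loc}\mathcal B^1_4$ and $m,U\in CL^2$. If its lifespan is finite, its $H^1\times L^2\times L^2$ norm is unbounded.*

**Proof.** This is a normal form argument of the type used in [16]. We include it to cover the damping and the potential. Constants may depend on $\varepsilon$. Let $p=8/d$, $\nu=(1-d/4)/p$ and $T\le1$. On $[0,T]$ define

$$\mathcal X=\{u\in CH^1\cap L^p\mathcal B_4^1:\ \partial_tu\in L^p\mathcal B^{-1}_4\},\qquad \mathcal M=CL^2\cap C^1H^{-1}.$$

Let $\mathcal IF=-i\int_0^te^{i(t-s)\Delta}F\,ds$. The Strichartz estimates, the embeddings $L^2\subset\mathcal B_4^{-1}$ and $\mathcal B^1_4\subset W^{1,4}$, and the Gagliardo–Nirenberg inequality give

$$\|e^{it\Delta}u_0+\mathcal IF\|_{L^\infty H^1\cap L^p\mathcal B^1_4}\lesssim\|u_0\|_{H^1}+\|F\|_{L^1H^1+L^{p'}\mathcal B^1_{4/3}},$$

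$$\|\partial_t\mathcal IF\|_{L^p\mathcal B_4^{-1}}\lesssim\|\mathcal IF\|_{L^p\mathcal B_4^1}+\|F\|_{L^pL^2},\qquad \|u\|_{L^pL^\infty}\lesssim T^\nu\|u\|_{\mathcal X}.$$

We claim that for every integer $j_0\ge4$,

$$\|\mathcal I(mu)\|_{\mathcal X}\lesssim(2^{-j_0/4}+2^{j_0}T^\nu)\|m\|_{\mathcal M}\|u\|_{\mathcal X}. \tag{12}$$

Since $\|mu\|_{L^pL^2}\lesssim T^\nu\|m\|_{\mathcal M}\|u\|_{\mathcal X}$, only the Strichartz norms need to be estimated. Put $H=\sum_{j\ge j_0}u_{\le j-3}m_j$. Then $mu-H=\sum_ku_k\,m_{\le\max(k+2,\,j_0-1)}$, and the $k$-th term has frequencies $O(2^{j_0+k})$. Hence

$$\|mu-H\|_{\mathcal B^1_{4/3}}\lesssim2^{j_0}\|m\|_2\|u\|_{\mathcal B_4^1},$$

which suffices by Hölder's inequality in time.

The $j$-th term of $H$ has frequencies comparable to $2^j$. The Hölder and Bernstein inequalities give

$$\|H\|_{H^{-1}}\lesssim2^{-j_0/4}\|u\|_4\|m\|_2,\qquad \|H\|_2\lesssim\|u\|_\infty\|m\|_2,$$

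$$\Big\|\sum_j u_{\le j-3}\,\partial_tm_j\Big\|_{H^{-1}}\lesssim\|u\|_\infty\|\partial_tm\|_{H^{-1}},\qquad \Big\|\sum_j(\partial_tu_{\le j-3})\,m_j\Big\|_{\mathcal B^{-1}_{4/3}}\lesssim\|\partial_tu\|_{\mathcal B^{-1}_4}\|m\|_2 .$$

With $\Theta=\Delta^{-1}H$ we have $\mathcal IH=\Theta-e^{it\Delta}\Theta(0)-\mathcal I(i\partial_t\Theta)$. The first two bounds control $\Theta$ in $L^\infty H^1$ and in $L^pH^2\subset L^p\mathcal B_4^1$. The last two control $\partial_t\Theta$ in $L^1H^1+L^{p'}\mathcal B^1_{4/3}$. This proves (12).

Also $\|\mathcal I(Vu)\|_{\mathcal X}\lesssim T^\nu\|V\|_{L^\infty W^{1,\infty}}\|u\|_{\mathcal X}$.

The homogeneous part of (11) generates a contraction semigroup in $L^2$, and $\|\nabla(f\bar g)\|_{L^1L^2}\lesssim T^\nu\|f\|_{\mathcal X}\|g\|_{\mathcal X}$. So the solution map $u\mapsto m[u]\in\mathcal M$ of (11) is bounded on balls of $\mathcal X$, with Lipschitz constant $O(T^\nu)$.

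Choose $j_0$ large and then $T$ small, depending only on the norms of the data and of $V$. Then $u\mapsto e^{it\Delta}u_0+\mathcal I((m[u]+V)u)$ is a contraction on a ball of $\mathcal X$. By (10), every solution in the stated class lies locally in $\mathcal X$, so the same estimates give uniqueness. Iteration gives the blow-up alternative. ∎

This construction is again adapted when $V=Z$.

Now let $A=\nabla\int_0^tV$, and suppose $A\in C_t\mathcal A$. Then $v=e^{i\int_0^tV}u$ satisfies

$$
\partial_tv=i\Delta v-imv+L_Av,\qquad \varepsilon\partial_tm+\operatorname{div}U=0,\qquad\varepsilon\partial_tU+aU+\nabla q=0, \tag{13}
$$

where $q=m+|v|^2$. A *solution of (13)* will mean one with $v\in CH^1\cap L^2W^{1,4}$, $m,U\in CL^2$ and $U$ curl-free. Such solutions conserve $\|v\|_2$.

**Proposition 3 (corrected energy).** *Let $A\in C\mathcal A\cap C^1L^\infty$. For a solution of (13), set*

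$$\mathcal E=E(v)+\tfrac12\|q\|_2^2+\tfrac12\|U\|_2^2,\qquad \mathcal P=\varepsilon\int m\,A\cdot U .$$

*Then, in time-integrated form,*

$$
\begin{aligned}\frac d{dt}(\mathcal E+2\mathcal P)+\frac a\varepsilon\|U\|_2^2={}&G_A(v)+\int\Big((\operatorname{div}A)(q^2-|U|^2)+2\,\partial_kA_l\,U_kU_l\Big)\\&+2\int m\,(\varepsilon\partial_tA-aA)\cdot U .\end{aligned} \tag{14}
$$

**Proof.** Put $\rho=|v|^2$. Then $\nabla\rho\in L^1L^2$ and

$$\mathcal E=\|\nabla v\|_2^2+\int m\rho+\tfrac12\|m\|_2^2+\tfrac12\|U\|_2^2 .$$

Let $g=-\Delta v+mv$, so that $\partial_tv=-ig+L_Av$. Since $\langle g,iP^2g\rangle=0$,

$$
\begin{aligned}\frac d{dt}\Big(\|\nabla Pv\|_2^2+\int m|P^2v|^2\Big)={}&2\langle g,P^2L_Av\rangle+2\langle m(P^2v-v),P^2\partial_tv\rangle\\&+\frac1\varepsilon\int U\cdot\nabla|P^2v|^2 .\end{aligned}
$$

By (3) and (4), the first term on the right converges in $L^1_t$ to

$$K_A(v)+2\langle mv,L_Av\rangle=K_A(v)+2\int m\operatorname{div}(A\rho).$$

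The second term is at most $C\|m\|_2\,\delta^{-1}\|P^2v-v\|_4\,\|\partial_tv\|_{W^{-1,4}}$. Here $\partial_tv\in L^2W^{-1,4}$ by the equation. Also $\delta^{-1}(P^2v-v)\to0$ in $L^2L^4$, because the mollifier is even and $v\in L^2W^{1,4}$. So the second term tends to zero in $L^1_t$. The third tends to $\varepsilon^{-1}\int U\cdot\nabla\rho$.

The wave equations have constant coefficients and a source in $L^1L^2$. Mollifying them and passing to the limit gives

$$\frac12\frac d{dt}(\|m\|_2^2+\|U\|_2^2)=-\frac a\varepsilon\|U\|_2^2-\frac1\varepsilon\int U\cdot\nabla\rho .$$

Therefore

$$\mathcal E'+\frac a\varepsilon\|U\|_2^2=K_A(v)+2\int(\operatorname{div}A)\,m\rho+2\int m\,A\cdot\nabla\rho .$$

In the same way, using $\partial_kU_l=\partial_lU_k$,

$$\mathcal P'=\int m(\varepsilon\partial_tA-aA)\cdot U+\int\Big(\tfrac12(\operatorname{div}A)(m^2-|U|^2)+\partial_kA_l\,U_kU_l\Big)-\int m\,A\cdot\nabla\rho .$$

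The terms $\int mA\cdot\nabla\rho$ cancel in $\mathcal E'+2\mathcal P'$. Finally, $m^2+2m\rho=q^2-\rho^2$. ∎

## 5. Deterministic stability

Fix $A\in C([0,T];\mathcal A)$ and a solution $v\in C([0,T];H^1)$ of (6).

Let $(\tilde v,m,U)$ solve (13) on $[0,T']\subset[0,T]$, with a field $\tilde A\in C([0,T];\mathcal A)\cap C^1([0,T];L^\infty)$ in place of $A$. Put $w=\tilde v-v$ and $q=m+|\tilde v|^2$, and assume

$$w(0)=0,\qquad \sup_{[0,T']}\|w\|_{H^1}\le1. \tag{15}$$

Define $z=\|q\|_2^2+\|U\|_2^2$, $\theta(t)=\varepsilon\|\partial_t\tilde A(t)\|_\infty$, and

$$\gamma=\sup_{[0,T]}\|\tilde A-A\|_{\mathcal A}+\|\theta\|_{L^2(0,T)}+\sqrt{z(0)}+\sqrt\eta .$$

**Proposition 4.** *(i) Along any sequence of such solutions with $\gamma\to0$, where $\varepsilon,b,\tilde A,T'$ may all vary,*

$$\sup_{[0,T']}\big(\|w\|_{H^1}^2+z\big)\to0 .$$

*(ii) If $v\in L^\infty H^3$, this supremum is at most $C\gamma^2$ for $\gamma\le\gamma_0$. The constants $C$ and $\gamma_0>0$ depend only on $T$ and on bounds for $\|A\|_{L^\infty\mathcal A}$ and $\|v\|_{L^\infty H^3}$.*

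**Proof.** *Step 1: an energy inequality.* By (15), $\|m\|_2\le\sqrt z+C$. In (14) we therefore have $|\mathcal P|\le C\varepsilon(1+z)$, and the first integral is at most $Cz$. For the last integral, since $a\varepsilon=b$,

$$2\Big|\int m\,\varepsilon\partial_t\tilde A\cdot U\Big|\le C(1+\theta)z+C\theta^2,\qquad 2a\Big|\int m\tilde A\cdot U\Big|\le\frac a{2\varepsilon}\|U\|_2^2+Cb(1+z).$$

Integrate (14) and subtract (7). For small $\gamma$ we get

$$\mathcal D(t)+\frac14z(t)+\frac a{2\varepsilon}\int_0^t\|U\|_2^2\le C\gamma^2+C\int_0^t(1+\theta)z, \tag{16}$$

where

$$\mathcal D(t)=E(\tilde v(t))-E(v(t))-\int_0^t\big(G_{\tilde A}(\tilde v)-G_A(v)\big).$$

By (15), $|\mathcal D|\le C$. Gronwall's lemma gives

$$\sup_{[0,T']}z\le C,\qquad \|aU\|^2_{L^2(0,T';L^2)}\le Cb. \tag{17}$$

*Step 2: proof of (i).* It suffices to prove the claim along a subsequence of any given subsequence. We may thus assume $T'\to T_*$.

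The functions $\tilde v(\cdot\wedge T')$ are bounded in $H^1$ and, by (17), uniformly Lipschitz in $H^{-1}$. Along a subsequence they converge to some $v_*$, weakly in $H^1$ and strongly in $L^4_{\rm loc}$, uniformly in time. We may also assume that $q\mathbf 1_{[0,T']}\rightharpoonup q_*$ weak-star in $L^\infty L^2$.

By (17), $\nabla q=-\varepsilon\partial_tU-aU\to0$ in distributions on $(0,T_*)\times\mathbb R^d$. Thus $\nabla q_*=0$, and so $q_*=0$. Since $m=q-|\tilde v|^2$, the limit $v_*$ solves (6) on $[0,T_*]$. By Proposition 1(a), $v_*=v(\cdot\wedge T_*)$.

Hence $w\rightharpoonup0$ in $H^1$, uniformly on $[0,T']$. Because $w$ is bounded, this convergence is also uniform over compact sets of linear functionals. We apply this to the ranges of the three continuous curves

$$t\mapsto\langle v(t),\cdot\rangle,\qquad t\mapsto\langle\nabla v(t),\nabla\cdot\rangle,\qquad t\mapsto K_{A(t)}'(v(t)).$$

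Mass conservation gives $\|w\|_2^2=-2\langle v,w\rangle\to0$ uniformly. By interpolation, $\|w\|_4\to0$ uniformly. Expanding the quadratic forms, we obtain, uniformly on $[0,T']$,

$$E(\tilde v)-E(v)=\|\nabla w\|_2^2+o(1),\qquad G_{\tilde A}(\tilde v)-G_A(v)=K_A(w)+o(1).$$

So (16) implies that $y=\|w\|_{H^1}^2+z$ satisfies $y(t)\le o(1)+C\int_0^t(1+\theta)y$. Gronwall's lemma proves (i).

*Step 3: proof of (ii).* Now $\partial_tv\in L^\infty H^1$. Both $g=-\Delta v-|v|^2v$ and $w$ belong to $L^\infty H^1\cap W^{1,\infty}H^{-1}$. Hence $\ell=E'(v)w=2\langle g,w\rangle$ is absolutely continuous, and $\ell(0)=0$. We have

$$\partial_tw=X_A'(v)w+O_{L^2}(\|w\|_{H^1}^2)+(L_{\tilde A}-L_A)\tilde v-iq\tilde v. \tag{18}$$

Differentiating the second identity in (3) at $f=v$ gives

$$E''(v)[X_A(v),w]+E'(v)X_A'(v)w=G_A'(v)w .$$

This holds first for $w\in H^3$. It extends to $w\in H^1$ because $X_A(v)$ and $g$ lie in $H^1$. Consequently

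$$\ell'=G_A'(v)w+2\langle g,(L_{\tilde A}-L_A)\tilde v\rangle-2\langle g,iq\tilde v\rangle+O(\|w\|^2_{H^1}).$$

The three main terms satisfy

$$
\begin{aligned}
G_A'(v)w&=G_A(\tilde v)-G_A(v)+O(\|w\|_{H^1}^2),\\
2\langle g,(L_{\tilde A}-L_A)\tilde v\rangle&=G_{\tilde A}(\tilde v)-G_A(\tilde v)+O(\gamma\|w\|_{H^1}),\\
-2\langle g,iq\tilde v\rangle&=\langle q,\operatorname{div}J(v)\rangle+O(\|q\|_2\|w\|_{H^1}).
\end{aligned}
$$

The second line is exact at $w=0$ by (3), and both of its sides are $O(\gamma)$-Lipschitz in $\tilde v$. The third line uses $g\in L^\infty L^4$. Thus, with $y$ as in Step 2,

$$\ell'=G_{\tilde A}(\tilde v)-G_A(v)+\langle q,\operatorname{div}J(v)\rangle+O(y+\gamma^2). \tag{19}$$

We have $J(v)\in L^\infty H^1\cap W^{1,\infty}L^2$ and $\langle q,\operatorname{div}J(v)\rangle=\langle\varepsilon\partial_tU+aU,J(v)\rangle$. Integration by parts in time, (17) and Young's inequality give

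$$\Big|\int_0^t\langle q,\operatorname{div}J(v)\rangle\Big|\le C\varepsilon+Cb+\frac a{2\varepsilon}\int_0^t\|U\|_2^2 . \tag{20}$$

Since $d\le3$, we also have

$$E(\tilde v)-E(v)-\ell\ge\|\nabla w\|_2^2-C\|w\|_4^2\ge\tfrac12\|\nabla w\|_2^2-C\|w\|_2^2 . \tag{21}$$

Insert (19)–(21) into (16). The dissipation absorbs the last term of (20), and we find

$$\tfrac12\|\nabla w\|_2^2+\tfrac14z\le C\|w\|_2^2+C\gamma^2+C\int_0^t(1+\theta)y .$$

Finally, (18) and the skew-symmetry of $i\Delta+L_A$ give $\frac d{dt}\|w\|_2^2\le C(y+\gamma^2)$. Hence $y(t)\le C\gamma^2+C\int_0^t(1+\theta)y$, and (ii) follows. ∎

## 6. Linear waves

Let $h(s,r)$ solve

$$h''+ah'+r^2h=0,\qquad h(0)=0,\quad h'(0)=1,$$

where primes denote $\partial_s$. Put $c=h'+ah$. Then $c'=-r^2h$ and $(c^2+r^2h^2)'=-2ar^2h^2$. Hence

$$c^2+r^2h^2\le1,\qquad 2a\int_0^\infty r^2h^2\,ds\le1. \tag{22}$$

Define the Fourier multipliers $\mathsf C(t)=c(t/\varepsilon,|\nabla|)$ and $\mathsf S(t)=|\nabla|\,h(t/\varepsilon,|\nabla|)$.

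**Lemma 5 (local decay, uniform in the damping).** *There is $C=C(d)$ such that for every $x\in\mathbb R^d$,*

$$\int_0^\infty|\mathsf C(t)f(x)|^2dt\le C\eta\,\|f\|^2_{H^2\cap\dot H^{-1/2}},\qquad \int_0^\infty|\mathsf S(t)f(x)|^2dt\le C\,\frac{\varepsilon^2}\eta\,\|f\|_{H^2}^2 .$$

**Proof.** First let $a,r,y>0$, and write $h_r=h(\cdot,r)$ and $c_r=c(\cdot,r)$. With integrals over $s\in(0,\infty)$, set

$$I_0=\int h_rh_y,\qquad I_1=\int h_r'h_y=-\int h_rh_y',\qquad I_2=\int h_r'h_y' .$$

Multiplying the equation for each function by the other gives $I_2=aI_1+r^2I_0=-aI_1+y^2I_0$. Integrating $(h_r'h_y')'$ gives $1=2aI_2+(y^2-r^2)I_1$. Therefore

$$I_0=\frac{2a}\Lambda,\qquad I_2=\frac{a(r^2+y^2)}\Lambda,\qquad \Lambda=(r^2-y^2)^2+2a^2(r^2+y^2).$$

Note that $\Lambda\ge(r+y)^2((r-y)^2+a^2)$ and $\int c_rc_y=I_2+a^2I_0$. It follows that

$$0\le\int c_rc_y\le\frac a{(r-y)^2+a^2}+\frac a{r^2+y^2},\qquad 0\le ry\,I_0\le\min\Big(\frac a{(r-y)^2+a^2},\frac1{2a}\Big).$$

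The Poisson kernel here has operator norm at most $\pi$ on $L^2(0,\infty)$. So does the Hilbert kernel $1/(r+y)$, and $r^2+y^2\ge\sqrt{ry}\,(r+y)$. Hence

$$\int_0^\infty\Big|\int_0^\infty c(s,r)g(r)\,dr\Big|^2ds\le\pi\|g\|_2^2+\pi a\|r^{-1/2}g\|_2^2,$$

$$\int_0^\infty\Big|\int_0^\infty r\,h(s,r)g(r)\,dr\Big|^2ds\le\min\Big(\pi\|g\|_2^2,\frac{\|g\|_1^2}{2a}\Big).$$

For $g\in L^1$ with compact support in $(0,\infty)$, exponential decay in $s$ justifies the use of Fubini's theorem. Fatou's lemma extends the bounds to all $g\in L^1$ and to $a=0$.

Take $g(r)=(2\pi)^{-d}r^{d-1}\int_{S^{d-1}}e^{irx\cdot\omega}\hat f(r\omega)\,d\omega$. By Cauchy–Schwarz,

$$\|g\|_2\lesssim\|f\|_{\dot H^{(d-1)/2}},\qquad\|r^{-1/2}g\|_2\lesssim\|f\|_{\dot H^{(d-2)/2}},\qquad\|g\|_1\lesssim\|f\|_{H^2}.$$

Now substitute $t=\varepsilon s$, and use $\varepsilon(1+a)=\eta$ and $\varepsilon/(1+a)=\varepsilon^2/\eta$. ∎

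### The stochastic wave

Let $Y=\int_0^tZ$. Duhamel's formula, the stochastic Fubini theorem and $c'=-r^2h$ give

$$Z=\varepsilon^{-1}|\nabla|S,\qquad S(t):=\int_0^t\mathsf S(t-s)\,dB(s),\qquad R(t):=Y(t)-B(t)=-\int_0^t\mathsf C(t-s)\,dB(s).$$

The pair $(R,S)$ is a stochastic convolution for the system $\varepsilon\partial_tR=|\nabla|S$, $\varepsilon\partial_tS=-|\nabla|R-aS$. This system generates a contraction semigroup on $\mathcal H\times\mathcal H$.

For any contraction semigroup on a Hilbert space, the stochastic convolution with a Hilbert–Schmidt coefficient $\Psi$ has continuous paths. Its supremum over $[0,T]$ has second moment at most $CT\|\Psi\|^2_{\mathcal L_2}$, with $C$ universal [17]. Hence

$$\mathbb E\sup_{t\le T}\big(\|R\|_{\mathcal H}^2+\|S\|^2_{\mathcal H}\big)\le CT\sum_k\|\psi_k\|_{\mathcal H}^2 . \tag{23}$$

In particular, by (5), $Z\in C_tW^{1,\infty}$ and $\nabla Y\in C_t\mathcal A$. Define

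$$\Gamma=\sup_{t\le T}\big(\|R\|_\infty+\|\nabla R\|_{\mathcal A}\big)+\varepsilon\|\nabla Z\|_{L^2(0,T;L^\infty)} .$$

We write $O_{\mathbb P}(\mu)$ for a random variable whose ratio to $\mu$ is bounded in probability as $\eta\to0$.

**Lemma 6.** *Under (H), $\Gamma\to0$ in probability. If $\phi\in\mathcal L_2(L^2;H^3\cap\dot H^{-5/2})$, then $\Gamma=O_{\mathbb P}(\lambda)$. In that case, with $p=\log(1/\eta)\ge2$,*

$$\sup_{t\le T}\big(\mathbb E\|Z(t)\|_\infty^p\big)^{1/p}\le C\lambda/\eta . \tag{24}$$

**Proof.** We begin with a Gaussian estimate. Let $\Xi$ be a centred Gaussian element of $H^2$ such that

$$\mathbb E\|\Xi\|_{H^2}^2\le C,\qquad\sup_x\mathbb E\,\Xi(x)^2\le C\eta. \tag{25}$$

Gaussian moment bounds give $(\mathbb E\|\Xi\|_{H^2}^p)^{1/p}\le C\sqrt p$ and

$$(\mathbb E\|\Xi\|_p^p)^{1/p}\le\sqrt p\,\Big(\int(\mathbb E\,\Xi(x)^2)^{p/2}dx\Big)^{1/p}\le C\sqrt p\,\eta^{1/2-1/p}.$$

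Averaging over balls of radius $\eta$ and using $H^2\subset C^{0,1/2}$ gives

$$\|\Xi\|_\infty\le C\eta^{-d/p}\|\Xi\|_p+C\sqrt\eta\,\|\Xi\|_{H^2}.$$

Since $\eta^{-1/p}=e$, we conclude that

$$(\mathbb E\|\Xi\|_\infty^p)^{1/p}\le C\lambda. \tag{26}$$

Now assume the stronger hypothesis on $\phi$. It gives $\sum_k\|\psi_k\|^2_{H^5\cap\dot H^{-1/2}}<\infty$. By Itô's isometry and (22), for $t\le T$,

$$\mathbb E\|R(t)\|_{H^5}^2\le C,\qquad\mathbb E\|Z(t)\|_{H^4}^2\le C\min(\varepsilon^{-2},b^{-1})\le C\eta^{-2}.$$

Together with Lemma 5 and Itô's isometry, this shows that (25) holds, uniformly in $t\le T$, for

$$\Xi=\partial^\alpha R(t)\quad(|\alpha|\le3)\qquad\text{and}\qquad\Xi=\eta\,\partial^\alpha Z(t)\quad(|\alpha|\le1).$$

So (26) proves (24). Since $\varepsilon\le\eta$, it also gives $\varepsilon\|\nabla Z\|_{L^2L^\infty}=O_{\mathbb P}(\lambda)$.

Take a time grid of mesh $\eta^6$. By (26), the maximum of $\|R\|_{W^{3,\infty}}$ over the grid has $L^p(\Omega)$ norm at most $C\eta^{-6/p}\lambda=Ce^6\lambda$. Uniformly over $|t-t'|\le\eta^6$,

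$$\|R(t)-R(t')\|_{H^4}\le\eta^3\|Z\|_{L^2H^4}+\eta^2\|B\|_{C^{1/3}H^4}=O_{\mathbb P}(\eta^2).$$

The maximal inequality in $H^5$ gives $\sup_t\|R\|_{H^5}=O_{\mathbb P}(1)$. By interpolation, these increments are $O_{\mathbb P}(\sqrt\eta)$ in $H^{19/4}\subset W^{3,\infty}$. Hence $\Gamma=O_{\mathbb P}(\lambda)$.

Finally assume only (H). The quantity $\Gamma$ is subadditive in $\phi$. By (5) and (23), $\mathbb E\Gamma^2\le C\sum_k\|\psi_k\|_{\mathcal H}^2$, uniformly in $\varepsilon$ and $b$. Split $\phi$ into its part with frequencies $1/N\le|\xi|\le N$ and a remainder. The first part satisfies the stronger hypothesis. The contribution of the remainder tends to zero in $L^2(\Omega)$ as $N\to\infty$, uniformly in $\varepsilon$ and $b$. ∎

### The initial layer

Let $q_0=n_0+|u_0|^2\in L^2$, so that $N^\varepsilon=Z+\mathsf C(t)q_0$. Let $\Pi$ be the Fourier cutoff to $|\xi|\le\eta^{-1/4}$. Put $\bar Z=\mathsf C(t)\Pi q_0$ and $\bar Y=\int_0^t\bar Z$; these functions are real, and the bars are only labels. Define

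$$\bar\Gamma=\sup_{t\le T}\big(\|\bar Y\|_\infty+\|\nabla\bar Y\|_{H^3}+\varepsilon\|\nabla\bar Z\|_\infty\big)+\|(1-\Pi)q_0\|_2 .$$

**Lemma 7.** *Under (H), $\bar\Gamma\to0$. Under the hypotheses of Theorem B, $\bar\Gamma\le C\sqrt\eta$.*

**Proof.** The multiplier of $\int_0^t\mathsf C$ is $\mu=\varepsilon h+b(1-c)/r^2$, evaluated at $(t/\varepsilon,r)$ with $r=|\xi|$. By (22),

$$|\mu|\le\mu_1+\mu_2,\qquad\mu_1=\min(T,\varepsilon/r),\quad\mu_2=\min(T,2b/r^2).$$

Thus $r|\mu|\le C\sqrt\eta$ for $r\le1$, and $r|\mu|\le2\eta$ for $r\ge1$. Also $\|\mu_1\|_{L^2(|\xi|\le1)}\le C\sqrt\varepsilon$. It follows that

$$\bar\Gamma\le C\sqrt\eta\,\|q_0\|_2+C\eta\|\Pi q_0\|_{H^3}+\|(1-\Pi)q_0\|_2+C\int\mu_2|\hat q_0|\,d\xi .$$

The first three terms tend to zero, and they are $O(\sqrt\eta)$ if $q_0\in H^2$. Since $\|\mu_2\|_2\le Cb^{d/4}$, the last term tends to zero, and it is $O(\sqrt b)$ for $d\ge2$. For $d=1$, the hypotheses of Theorem B give $q_0\in L^1+\dot H^{-1/2}$, and we use $\|\mu_2\|_1+\|r^{1/2}\mu_2\|_2\le C\sqrt b$. ∎

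## 7. Proofs of the theorems

We work on the event $\{\tau>T\}$. Set

$$v=e^{iB}u,\quad A=\nabla B,\qquad \tilde v=e^{i(Y+\bar Y)}u^\varepsilon,\quad\tilde A=\nabla(Y+\bar Y),\qquad m=n^\varepsilon-Z-\bar Z .$$

The function $\bar Z$ solves the homogeneous wave equation with data $(\Pi q_0,0)$. So, with $U=\varepsilon\nabla(-\Delta)^{-1}\partial_tm$, the triple $(\tilde v,m,U)$ solves (13) with the field $\tilde A$ on compact subintervals of $[0,\tau^\varepsilon)$. Its data satisfy

$$\tilde v(0)=v(0),\qquad q(0)=(1-\Pi)q_0,\qquad\|U(0)\|_2=\varepsilon\|n_1\|_{\dot H^{-1}} .$$

Since $\tilde A-A=\nabla(R+\bar Y)$, we have

$$\gamma\le C(\Gamma+\bar\Gamma+\sqrt\eta). \tag{27}$$

We also have the identities

$$u^\varepsilon-u=e^{-iB}\big(e^{-i(R+\bar Y)}\tilde v-v\big),\qquad n^\varepsilon+|u|^2-N^\varepsilon=q+|v|^2-|\tilde v|^2-(1-\Pi)q_0 .$$

Consequently, if $\tau^\varepsilon>T$, $\Gamma+\bar\Gamma\le1$ and (15) holds with $T'=T$, then

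$$\mathrm{Err}\le C_\omega\Big(\sup_{[0,T]}(\|w\|_{H^1}+\sqrt z)+\Gamma+\bar\Gamma\Big). \tag{28}$$

Here $C_\omega$ depends only on norms of $B$ and $v$.

### Proof of Theorem A

Take any sequence of parameters with $\eta\to0$. By Lemmas 6 and 7, it has a subsequence along which $\Gamma+\bar\Gamma\to0$ almost surely. Fix such a sample with $\tau>T$. By (27), $\gamma\to0$.

Proposition 4(i) applies to every choice of times $T'\le T$ with $T'<\tau^\varepsilon$ for which (15) holds. Its conclusion is therefore uniform over all such choices.

Far enough along the subsequence, the continuous function $\|w\|_{H^1}$ thus cannot reach $1$ on $[0,T]\cap[0,\tau^\varepsilon)$, and $z\le1$ there. The blow-up alternative of Proposition 2 gives $\tau^\varepsilon>T$. We may then take $T'=T$, and (28) gives $\mathrm{Err}\to0$.

Every sequence has such a subsequence, so the convergence holds in probability. The statement on global existence is Proposition 1(b). ∎

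### Proof of Theorem B

*Upper bound.* Now $\nabla^2B\in C_tH^3$, so $v\in L^\infty(0,T;H^3)$ by Proposition 1(c). Lemmas 6 and 7 and (27) give $\gamma=O_{\mathbb P}(\lambda)$. The constants in Proposition 4(ii) are positive, finite random variables that do not depend on $\varepsilon$ or $b$. The continuation argument above and (28) give $\mathrm{Err}=O_{\mathbb P}(\lambda)$ on $\{\tau>T\}$.

*Lower bound.* We show that on time scales shorter than $\eta$, the function $u$ has larger increments than $u^\varepsilon$. All bounds below are on $\{\tau\wedge\tau^\varepsilon>T\}$.

Fix $\vartheta\in(0,1)$. Let $M=\lfloor\eta^{-1/2}\rfloor$ and $t_j=j\vartheta\eta$, so that $t_M\le\sqrt\eta$. For $0\le j<M$ write $\delta_jf=f(t_{j+1})-f(t_j)$.

By the upper bound and the equations, $v$ and $\tilde v$ are $O_{\mathbb P}(1)$ in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. By interpolation they are $O_{\mathbb P}(1)$ in $C^{1/2}L^2$. Mass conservation and Lemma 7 then give

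$$\max_j\|\delta_ju^\varepsilon\|_2\le\|u_0\|_2\max_j\|\delta_jY\|_\infty+O_{\mathbb P}(\sqrt\eta).$$

By (24), the $L^p(\Omega)$ norm of $\max_j\|\delta_jY\|_\infty$ is at most $M^{1/p}\,\vartheta\eta\cdot C\lambda/\eta\le C\vartheta\lambda$. By Markov's inequality, this maximum exceeds $eC\vartheta\lambda$ with probability at most $e^{-p}=\eta$. Hence

$$\max_j\|\delta_ju^\varepsilon\|_2\le C_1\vartheta\lambda+O_{\mathbb P}(\sqrt\eta), \tag{29}$$

where $C_1$ is deterministic and independent of $\vartheta$.

For $u=e^{-iB}v$ we have

$$\max_j\|\delta_jB\|_\infty=O_{\mathbb P}(\eta^{1/3}),\qquad \max_j\|v(t_j)-u_0\|_2=O_{\mathbb P}(\eta^{1/4}).$$

Expanding the exponential gives, uniformly in $j$,

$$\|\delta_ju\|_2\ge\|(e^{-i\delta_jB}-1)v(t_j)\|_2-\|\delta_jv\|_2\ge\|u_0\,\delta_jB\|_2-O_{\mathbb P}(\sqrt\eta).$$

By hypothesis there is $f$ with $\|f\|_2=1$ and $s_0^2:=\sum_k\langle u_0\psi_k,f\rangle^2>0$. The variables $\langle u_0\delta_jB,f\rangle$ are independent centred Gaussians of variance $s_0^2\vartheta\eta$. With probability tending to one, their maximum exceeds $s_0\sqrt{\vartheta\eta\log M}$. For small $\eta$ this is at least $\frac12s_0\sqrt\vartheta\,\lambda$. Therefore

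$$\max_j\|\delta_ju\|_2\ge\tfrac12s_0\sqrt\vartheta\,\lambda-O_{\mathbb P}(\sqrt\eta). \tag{30}$$

Choose $\vartheta$ so small that $C_1\vartheta\le\frac14s_0\sqrt\vartheta$. Then (29) and (30) give

$$2\sup_{t\le T}\|u^\varepsilon-u\|_2\ge\tfrac14s_0\sqrt\vartheta\,\lambda-O_{\mathbb P}(\sqrt\eta).$$

Since $\sqrt\eta=o(\lambda)$, the claim holds with $c_0=s_0\sqrt\vartheta/16$. ∎
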